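\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\gkd}{\mathrm{GKdim}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Ov}{\mathcal{O}^\vee}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}

\title{Weak Arthur packets through Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

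\begin{abstract}
For split symplectic and odd orthogonal $p$-adic groups, Gurevich and Okada characterized the Arthur packets that lie in a weak Arthur packet. They are those that contain an anti-tempered representation with a vector fixed, up to a specified twist, by a maximal compact subgroup.

We give a shorter proof. It rests on an identity between the total dimension of such fixed vectors and a count of generic constituents in Jacquet modules of the Aubert dual. It uses no Hecke algebra deformations, no Springer fibres, and none of the combinatorial theory of intersections of Arthur packets. It also removes the assumption, made originally in the symplectic case, that the Kazhdan--Lusztig and endoscopic labels within a packet agree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weak Arthur packets originate in the theory of special unipotent representations of complex and real groups \cite{BV,ABV}. Ciubotaru, Mason-Brown and Okada \cite{CMO1} defined them for $p$-adic groups and conjectured that they are unions of Arthur packets. For split symplectic and odd orthogonal groups, this was proved by Liu--Lo \cite{LL} and by Gurevich--Okada \cite{GO}. The main theorem of \cite{GO} says more: it recognizes the Arthur packets in the union by restriction to maximal compact subgroups. The purpose of this paper is a simpler proof of that theorem.

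Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $G=G_n$ be the split group $\Sp_{2n}(F)$ or $\SO_{2n+1}(F)$. Put $(s_G,N)=(1,2n+1)$ in the first case and $(s_G,N)=(-1,2n)$ in the second. The dual group $G^\vee$ is then $\SO_N(\mathbb{C})$ or $\Sp_N(\mathbb{C})$. As in \cite{GO}, we take $p>6n$ and work with Arthur's local Langlands correspondence and packets \cite{Art}.

\subsection{What is to be proved?}

We write $\Pi_\phi$ for $L$-packets, $\Pi^A_\psi$ for Arthur packets, $\phi_\psi$ for the $L$-parameter attached to $\psi$, and $\chi_\phi,\chi_\psi$ for infinitesimal characters. The Aubert dual of $\pi$ is $\pi^t$, and $\psi^t$ is obtained from $\psi$ by exchanging the two copies of $\mathrm{SL}_2$. Let $S_a$ be the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb{C})$, with $S_0=0$.

A unipotent class $\Ov$ of $G^\vee$, of Jordan type $\lambda$, defines the tempered $L$-parameter $\phi_\lambda=\bigoplus_i S_{\lambda_i}$, trivial on the Weil group $W_F$. Its infinitesimal character is denoted by $\chi_{1,\Ov}$ or $\chi_\lambda$. The Aubert duals of the members of $\Pi_{\phi_\lambda}$ form the anti-tempered packet $\Pi_{1,\Ov}$.

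An orthogonal $G$ has the unramified quadratic character $\kappa_0$ that comes from the spinor norm. Twisting by $\kappa_0$ permutes Arthur packets, and it defines $\chi_{-1,\Ov}$ and $\Pi_{-1,\Ov}$. Below, $z$ is a sign, equal to $1$ if $G$ is symplectic.

\begin{definition}[\cite{CMO1,GO}]
The weak Arthur packet $\Pi^w_{z,\Ov}$ is the set of irreducible representations of least Gelfand--Kirillov dimension among those with infinitesimal character $\chi_{z,\Ov}$.

An irreducible $\sigma$ is $1$-weakly spherical if some maximal compact subgroup fixes a non-zero vector of $\sigma$. It is $-1$-weakly spherical if $\kappa_0\otimes\sigma$ is $1$-weakly spherical. An Arthur packet with infinitesimal character $\chi_{z,\Ov}$ is $s$-weakly spherical if it contains an $s$-weakly spherical member of $\Pi_{z,\Ov}$.
\end{definition}

\begin{theoremintro}[Gurevich--Okada]\label{thm:A}
Let $\Ov$ and $z$ be as above.
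\begin{enumerate}
\item An Arthur packet $\Pi^A_\psi$ with $\chi_\psi=\chi_{z,\Ov}$ is $zs_G$-weakly spherical if and only if $\Pi^A_\psi\subseteq\Pi^w_{z,\Ov}$.
\item The union of the $zs_G$-weakly spherical Arthur packets with infinitesimal character $\chi_{z,\Ov}$ is $\Pi^w_{z,\Ov}$.
\end{enumerate}
\end{theoremintro}

Twisting by $\kappa_0$ preserves Gelfand--Kirillov dimension, so it exchanges the statements for $z=1$ and $z=-1$. From now on $z=1$. We put $\kappa=\kappa_0$ for orthogonal $G$, and $\kappa=1$ for symplectic $G$.

\subsection{Explicit form of the packets}

Call an integer \emph{good} if it has the parity of $N$, and \emph{bad} otherwise. We apply these words to indices as well as to parts of partitions.

Let $a_1\geq\dots\geq a_\ell$ be the good parts of $\lambda$, listed with multiplicity. The members $\pi(\lambda,\epsilon)$ of $\Pi_{\phi_\lambda}$ are labelled by the functions $\epsilon:\{a_1,\dots,a_\ell\}\to\{\pm1\}$ with $\prod_{i=1}^{\ell}\epsilon(a_i)=1$. For orthogonal $G$ we set $a_i=0$ for $i>\ell$, and $\epsilon(0)=1$. For symplectic $G$ the number $\ell$ is odd, and conditions on a pair $(a_i,a_{i+1})$ refer only to $i<\ell$.

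\begin{definition}
The label $\epsilon$ is canonical if $\epsilon(a_i)=\epsilon(a_{i+1})$ for every bad index $i\geq1$. We put
\begin{align*}
\JJ(\lambda)&=\{a_i-1\;:\;a_i=a_{i+1}+2,\ i\text{ good}\},\\
\JJ(\epsilon)&=\{a_i-1\;:\;a_i=a_{i+1}+2,\ \epsilon(a_i)\neq\epsilon(a_{i+1})\}.
\end{align*}
\end{definition}

The name refers to Lusztig's canonical quotient (see \cite[\S2.2]{GO}), but only the definition just given will be used.

The index pairs $\{i,i+1\}$ with $i$ good are disjoint. So for $J\subseteq\JJ(\lambda)$ we can define an $A$-parameter $\psi_J$ by starting from $\phi_\lambda\otimes S_1$ and replacing, for each $c\in J$, a summand $(S_{c+1}\oplus S_{c-1})\otimes S_1$ by $S_c\otimes S_2$. Put $\phi_J=\phi_{\psi_J}$.

The next three statements are forms of Theorems B, C and D of \cite{GO}. We reprove all three.

\begin{theoremintro}\label{thm:B}
We have $(\Pi^w_{1,\Ov})^t=\bigsqcup_{J\subseteq\JJ(\lambda)}\Pi_{\phi_J}$. Moreover, $\Pi^A_{\psi^t}\subseteq\Pi^w_{1,\Ov}$ if and only if $\psi=\psi_J$ for some $J\subseteq\JJ(\lambda)$.
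\end{theoremintro}

\begin{theoremintro}\label{thm:C}
The representation $\pi(\lambda,\epsilon)^t$ is $s_G$-weakly spherical if and only if $\epsilon$ is canonical.
\end{theoremintro}

\begin{theoremintro}\label{thm:D}
Let $\epsilon$ be canonical. Then $\pi(\lambda,\epsilon)\in\Pi^A_\psi$ if and only if $\psi=\psi_J$ for some $J\subseteq\JJ(\epsilon)$.
\end{theoremintro}

\begin{proof}[Deduction of Theorem \ref{thm:A}]
Every canonical $\epsilon$ has $\JJ(\epsilon)\subseteq\JJ(\lambda)$, and equality is attained. Indeed, let the sign change exactly at the good indices $i$ with $a_i=a_{i+1}+2$, and normalize by $\epsilon(a_1)=1$ if $G$ is symplectic, or by $\epsilon(0)=1$ if $G$ is orthogonal. The factors at $i$ and $i+1$ cancel for bad $i$, so $\prod_i\epsilon(a_i)=1$.

Recall that $\Pi^A_{\psi^t}=(\Pi^A_\psi)^t$. By Theorems \ref{thm:C} and \ref{thm:D}, this packet is $s_G$-weakly spherical exactly when $\psi=\psi_J$ with $J\subseteq\JJ(\lambda)$. Theorem \ref{thm:B} now gives (1). It also gives (2), because $\Pi_{\phi_J}\subseteq\Pi^A_{\psi_J}$.
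\end{proof}

\subsection{Counting invariant vectors}

Let $K_0,\dots,K_n$ represent the conjugacy classes of maximal compact subgroups of $G$, and set
\[
\inv(\sigma)=\sum_{i=0}^n\dim(\kappa\otimes\sigma)^{K_i}.
\]
Thus an irreducible $\sigma$ is $s_G$-weakly spherical exactly when $\inv(\sigma)>0$.

Write $\nu=|\det|$. If the cuspidal support of an irreducible representation of $\GL_l(F)$ is $\nu^{x_1},\dots,\nu^{x_l}$ with $x_j\in\mathbb{R}$, we call the $x_j$ its \emph{exponents}. Put
\[
(\Omega_1,\Omega_2)=\begin{cases}\big((-1,\infty),\,[1,\infty)\big)&G\text{ symplectic},\\ (\mathbb{R},\,\emptyset)&G\text{ orthogonal}.\end{cases}
\]
Consider the normalized Jacquet modules of $\pi$ for the Levi subgroups $\GL_l\times\GL_{n-l}$, $0\leq l\leq n$. Let $\gen(\pi)$ be the total number of their constituents $\tau_1\otimes\tau_2$, counted with multiplicity, in which each $\tau_j$ is generic with exponents in $\Omega_j$. The representation of $\GL_0$ meets every such condition.

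Call an irreducible representation, or an $L$-parameter, \emph{real} if its infinitesimal character is unramified and has positive real Frobenius eigenvalues. The new ingredient of our proof is the following identity.

\begin{theoremintro}\label{thm:E}
Every real irreducible representation $\sigma$ of $G$ satisfies $\inv(\sigma)=\gen(\sigma^t)$.
\end{theoremintro}

\subsection{Example: The partition $(5,3,1)$}

Take $G=\Sp_8(F)$ and $\lambda=(5,3,1)$, so that $\JJ(\lambda)=\{4\}$. The canonical labels are $(+,+,+)$ and $(+,-,-)$. In the notation of Section \ref{sec:rep}, both tempered representations embed in $\Delta[1,0]\times\Delta[2,1]\rtimes1$. Their duals are therefore weakly spherical, by Frobenius reciprocity and Theorem \ref{thm:E}. The second label has $\JJ(\epsilon)=\{4\}$, and it accounts for the additional parameter $\psi_{\{4\}}=S_4\otimes S_2\oplus S_1\otimes S_1$. This agrees with the example in \cite{GO}.

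\subsection{Methods and earlier work}

In \cite{GO}, Theorem \ref{thm:C} is transferred to the cohomology of Springer fibres, by the Kazhdan--Lusztig construction and the asymptotic Hecke algebra. It is then settled by algorithms of Waldspurger and La. For symplectic $G$ the transfer depends on \cite[Assumption 5.1.6]{GO}.

Here we observe that the two sides of Theorem \ref{thm:E} behave alike under parabolic induction, which reduces their equality to rank at most $2$. Theorem \ref{thm:C} then follows from the usual Jacquet module rules for tempered representations \cite{MT,Xu1,Ato1}, by M{\oe}glin's device of shifting Jordan blocks. These rules are known in Arthur's labelling, so no second labelling appears.

The orthogonal case of Theorem \ref{thm:E} was suggested by the decomposition of the representation of the Weyl group induced from the trivial character of the symmetric group, which is recorded in \cite[\S6.1]{GO}. The acknowledgements of \cite{GO} mention bounds on the $L$-parameters of weakly spherical representations, obtained in correspondence with Ciubotaru. Lemma \ref{lem:vanish} contains a bound of this kind, for which no priority is claimed.

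Theorem \ref{thm:D} is proved in \cite{GO} by following M{\oe}glin's parameters through the operations in Atobe's classification of intersections of packets \cite{Ato3,Ato4}. That theory is applied to general tempered representations in \cite{HLL,HKT}. We use weak sphericity itself to bound the Arthur $\mathrm{SL}_2$. One multiplicity count and one Fourier inversion then suffice.

For Theorem \ref{thm:B} the outline is that of \cite{LL,GO}. The analysis of $L$-parameters is done here by a symmetry of the rank function of a multisegment. Corollary \ref{cor:lower} is a weak form of the closure relations of \cite{Moe,HLLZ}, and we derive it directly.

Apart from classical facts, the results we import are Proposition \ref{prop:temp}, Theorem \ref{thm:cmo}, Proposition \ref{prop:A} and Theorem \ref{thm:arthur}. No result proved in \cite{GO} or \cite{LL} is used.

\section{Background}

\subsection{Maximal compact subgroups}\label{sec:compact}

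Let $\mathfrak{p}\subset\mathfrak{O}$ be the maximal ideal and the ring of integers of $F$. Let $V$ be the space on which $G$ acts. It has a Witt basis $e_j,f_j$ ($1\leq j\leq n$), together with a vector $v$ of norm $1$ in the orthogonal case.

Write $\Lambda^\sharp$ for the dual of a lattice $\Lambda\subset V$. Let $\mathcal{L}_i$ be the set of lattices with
\[
\mathfrak{p}\Lambda^\sharp\subseteq\Lambda\subseteq\Lambda^\sharp,\qquad \dim_{\mathfrak{O}/\mathfrak{p}}\Lambda^\sharp/\Lambda=2i .
\]
For $0\leq i\leq n$ this is a single $G$-orbit. It contains the lattice obtained from the span of the basis by replacing $\mathfrak{O}f_j$ with $\mathfrak{p}f_j$ for $j\leq i$. We take $K_i$ to be the stabilizer of that lattice.

The groups $K_i$ represent the maximal compact subgroups, and they contain a common Iwahori subgroup $\mathcal{I}$ \cite{IM}. The character $\kappa_0$ is trivial on parahoric subgroups, in particular on $\mathcal{I}$ and $K_0$. It is non-trivial on $K_i$ for $i>0$.

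\subsection{Unipotent classes of the dual group}

The Jordan types in $G^\vee$ form the set $\mathcal{P}$ of partitions of $N$ whose bad parts have even multiplicity. The closure order is the dominance order.

Let $d$ be the order-reversing Barbasch--Vogan--Lusztig--Spaltenstein map from $\mathcal{P}$ to geometric nilpotent orbits of $G$. Write $\mu^*$ for the transpose of $\mu$. Its \emph{collapse} is the largest member of $\mathcal{P}$ below it. Then $d(\mu)=d(\lambda)$ if and only if $\mu^*$ and $\lambda^*$ have the same collapse (\cite[Chapter III]{Spa}, \cite[\S6.3]{CM}).

For $\mu\in\mathcal{P}$, put $\Sigma_k(\mu)=\mu^*_1+\dots+\mu^*_k$. Let $\II(\mu)$ be the set of bad parts $c$ of $\mu$ for which $\mu^*_{c+1}$ is bad.

\begin{lemma}\label{lem:collapse}
For $\lambda,\mu\in\mathcal{P}$, we have $d(\mu)=d(\lambda)$ if and only if
\[
\Sigma_k(\mu)-\Sigma_k(\lambda)=\one_{\II(\mu)}(k)-\one_{\II(\lambda)}(k)\qquad\text{for all }k\geq1 .
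\]
\end{lemma}

\begin{proof}
It is enough to show that the collapse of $\mu^*$ has partial sums $\Sigma_k(\mu)-\one_{\II(\mu)}(k)$.

For bad $c\geq1$, the difference $\mu^*_c-\mu^*_{c+1}$ is even. These pairs of rows exhaust $\mu^*$, except for a good first row when $N$ is odd. We have $c\in\II(\mu)$ exactly when the pair consists of two distinct bad numbers. Moving a box from row $c$ to row $c+1$, for each such $c$, gives a partition $\alpha\in\mathcal{P}$ with the stated partial sums.

Let $\beta\in\mathcal{P}$ with $\beta\leq\mu^*$. Suppose that $\beta_1+\dots+\beta_c=\Sigma_c(\mu)$ for some $c\in\II(\mu)$. Then $\beta_c\geq\mu^*_c>\mu^*_{c+1}\geq\beta_{c+1}$, so an even number of the first $c$ rows of $\beta$ are bad. For $\mu^*$ that number is odd. The two sums thus have different parities, a contradiction. Hence $\beta\leq\alpha$.
\end{proof}

\subsection{Representation theory}\label{sec:rep}

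\subsubsection{Induction and Jacquet modules}

We write $\times$ and $\rtimes$ for normalized parabolic induction. Sums of representations are taken in Grothendieck groups, to which $t$, $\inv$ and $\gen$ extend additively.

The irreducible subrepresentation of $\nu^x\times\nu^{x-1}\times\dots\times\nu^y$ is the twisted Steinberg representation $\Delta[x,y]$. That of $\nu^x\times\nu^{x+1}\times\dots\times\nu^y$ is the character $Z[x,y]=\Delta[y,x]^t$. Empty segments stand for the representation of $\GL_0$, and $\St_{2x+1}=\Delta[x,-x]$.

By \cite{Zel}, a product of $\Delta$'s with pairwise unlinked segments, for instance nested ones, is irreducible, generic and independent of the order of the factors. Every irreducible generic representation with real exponents is such a product. The sum $m^*$ of the Jacquet functors to all $\GL_j\times\GL_{l-j}$ is a ring homomorphism, and
\[
m^*\Delta[x,y]=\sum_u\Delta[x,u]\otimes\Delta[u-1,y],\qquad m^*Z[x,y]=\sum_u Z[x,u]\otimes Z[u+1,y].
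\]

Let $r(\pi)$ be the Jacquet module of a $G_n$-representation for the Siegel Levi subgroup $\GL_n$. Tadi\'c's formula \cite{Tad} gives
\begin{equation}\label{eq:tadic}
r(\tau\rtimes\pi)=\tau^\flat\times r(\pi),\qquad\text{where }\tau^\flat=\sum\tau'\times(\tau'')^\vee\text{ if }m^*\tau=\sum\tau'\otimes\tau''.
\end{equation}
Aubert duality satisfies $(\tau\rtimes\pi)^t=\tau^t\rtimes\pi^t$ and $r(\pi^t)=(r(\pi)^t)^\vee$ \cite{Aub}.

Let $\Jac_x\pi$ be the coefficient of $\nu^x$ in the Jacquet module of $\pi$ for $\GL_1\times G_{n-1}$. The operators $\Jac_x$ and $\Jac_y$ commute when $|x-y|\neq1$. If $\pi$ is tempered and $\Jac_{x_l}\cdots\Jac_{x_1}\pi\neq0$, then $x_1+\dots+x_l\geq0$ by Casselman's criterion. The inequality is strict for square-integrable $\pi$.

\subsubsection{Tempered representations and standard modules}

\begin{proposition}\label{prop:temp}
Let $\pi=\pi(\lambda,\epsilon)$, and write $a_i=2x_i+1$.
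\begin{enumerate}
\item[(T1)] Suppose that $\lambda=\lambda'\cup(a,a)$, and let $\epsilon'$ be the restriction of $\epsilon$. Then $\St_a\rtimes\pi(\lambda',\epsilon')$ is the direct sum of the members of $\Pi_{\phi_\lambda}$ whose labels extend $\epsilon'$.

\item[(T2)] Let $x>0$, and let $m\geq0$ be the multiplicity of $a=2x+1$ in $\lambda$. The largest $k$ with $\Jac_x^k\pi\neq0$ is $m-\one_{\JJ(\epsilon)}(2x)$.

If $a$ is a good part and $2x\notin\JJ(\epsilon)$, then $\pi$ embeds in $(\nu^x)^{\times m}\rtimes\pi(\lambda',\epsilon')$. Here $(\lambda',\epsilon')$ is obtained by changing all parts $a$ to $a-2$ and keeping their sign. We call this step lowering the part $a$.

\item[(T3)] Suppose that $\lambda$ is multiplicity-free. Then $\pi$ is square-integrable. If $i\leq\ell$ and $\epsilon(a_i)=\epsilon(a_{i+1})$, then $\pi$ embeds in $\Delta[x_i,-x_{i+1}]\rtimes\pi'$, where $\pi'$ is obtained by deleting these two parts.

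If $G$ is symplectic, then $\pi$ also embeds in $\Delta[x_\ell,1]\rtimes\pi''$, where $\pi''$ is obtained by changing $a_\ell$ to $1$ and keeping its sign.
\end{enumerate}
\end{proposition}

Property (T1) is part of the construction of tempered packets \cite[\S2.4]{Art}. For (T2) see \cite{Ato1} and \cite[\S3]{Ato2}, or the account in \cite[\S C.4]{AGIKMS}; bad parts are handled by (T1) and Tadi\'c's formula. Property (T3) is the construction of \cite{MT} in Arthur's labels, proved in \cite{Xu1} and restated in \cite[\S1]{Xu2}.

A real $L$-parameter has the form $\phi=\phi_\mu\oplus\bigoplus_j(\nu^{y_j}S_{l_j}\oplus\nu^{-y_j}S_{l_j})$ with $y_1\geq y_2\geq\dots>0$. We write $\lambda(\phi)=\mu\cup\bigcup_j(l_j,l_j)$ for the partition given by its restriction to $\mathrm{SL}_2$. The members of $\Pi_\phi$ are the Langlands quotients of the standard modules
\[
I(\phi,\epsilon)=\nu^{y_1}\St_{l_1}\times\nu^{y_2}\St_{l_2}\times\dots\rtimes\pi(\mu,\epsilon).
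\]
Infinitesimal characters depend only on cuspidal supports and are compatible with parabolic induction \cite{Moe}. So Aubert duality preserves them, and the $I(\phi,\epsilon)$ form a basis of the group spanned by the real irreducible representations.

\subsubsection{Wavefront sets}

Recall that $\gkd(\sigma)$ is half the largest dimension of a nilpotent orbit in the local character expansion of $\sigma$.

\begin{theorem}[{\cite[Theorem 1.4.1]{CMO2}}]\label{thm:cmo}
If $\phi$ is real and $\pi\in\Pi_\phi$, then the geometric wavefront set of $\pi^t$ is $d(\lambda(\phi))$. In particular, $\gkd(\pi^t)=\frac12\dim d(\lambda(\phi))$.
\end{theorem}

This is the source of the bound on $p$. The theorem is proved for Lusztig's parameterization. Exactly as in \cite[\S2.3]{GO} and \cite[\S2.3]{LL}, we identify his $L$-parameters with Arthur's. Labels within a packet play no part in it.

\begin{corollary}\label{cor:gk}
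If $\phi$ is real, every constituent $\pi$ of $I(\phi,\epsilon)$ has $\gkd(\pi^t)\leq\frac12\dim d(\lambda(\phi))$.
\end{corollary}

\begin{proof}
The representation $\pi^t$ is a constituent of a representation induced from characters of the groups $\GL_{l_j}$ and from $\pi(\mu,\epsilon)^t$. Let $U$ be the unipotent radical involved. Induction adds $\dim U$ to the Gelfand--Kirillov dimension \cite[II.1.3]{MW}. Passing to a constituent cannot increase it, since the leading coefficients of irreducible characters are positive \cite[I.17]{MW}. Thus $\gkd(\pi^t)\leq\frac12\dim d(\mu)+\dim U$. The right side is half the dimension of the orbit induced from $d(\mu)$, and that orbit is $d(\lambda(\phi))$ \cite[Proposition A2]{BV}.
\end{proof}

\section{Arthur theory}\label{sec:arthur}

An $A$-parameter with infinitesimal character $\chi_\lambda$ is trivial on $W_F$. It is therefore a sum of representations $S_a\otimes S_b$, and its restriction to the diagonal $\mathrm{SL}_2$ is $\phi_\lambda$. Throughout this section $\psi$ denotes such a parameter.

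\subsection{Character identities}

\begin{proposition}\label{prop:A}
The following properties hold.
\begin{enumerate}
\item The parameter $\phi_\psi$ determines $\psi$, and $\Pi_{\phi_\psi}\subseteq\Pi^A_\psi$ \cite[Proposition 7.4.1]{Art}. The members of any Arthur packet have the infinitesimal character of its parameter \cite{Moe}.
\item We have $\Pi^A_{\psi^t}=(\Pi^A_\psi)^t$ \cite[Theorem 1.6]{Ato3}.
\item If $\pi\in\Pi^A_\psi$, $x>0$ and $\Jac_x^k\pi\neq0$, then $\psi$ has at least $k$ summands $S_a\otimes S_b$ with $a-b=2x$ \cite[Proposition 8.3]{Xu2}.
\end{enumerate}
\end{proposition}

For a self-dual $L$-parameter $\phi$ of a general linear group, let $\sM(\phi)$ be the standard module and $\sL(\phi)$ its Langlands quotient. The pinned outer involution $\theta$ has a unique action on $\sM(\phi)$ that fixes a Whittaker functional, and $\sL(\phi)$ inherits it. Denote the twisted characters by $\widetilde{\sM}(\phi)$ and $\widetilde{\sL}(\phi)$.

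The other constituents $\sL(\phi')$ of $\sM(\phi)$ have $\lambda(\phi')>\lambda(\phi)$, by \cite[Theorem 7.1]{Zel}. Inverting a unitriangular matrix gives
\begin{equation}\label{eq:n}
\widetilde{\sL}(\phi_\psi)=\sum_\phi n(\psi,\phi)\,\widetilde{\sM}(\phi),\qquad \chi_\phi=\chi_\psi,\quad\lambda(\phi)\geq\lambda(\phi_\psi).
\end{equation}

\begin{theorem}[Arthur]\label{thm:arthur}
Let $s\in G^\vee$ centralize $\psi$, with $s^2=1$. Let $\psi_\pm$ be its eigenspaces, and put $s_\psi=\psi(1,1,-1)$. Then
\begin{equation}\label{eq:arthur}
\sum_{\pi\in\Pi^A_\psi}\langle s_\psi s,\pi\rangle\,\pi=\sum_{\phi_+,\phi_-}n(\psi_+,\phi_+)\,n(\psi_-,\phi_-)\sum_\epsilon\epsilon(\phi_-)\,I(\phi_+\oplus\phi_-,\epsilon).
\end{equation}
Here $\langle\cdot,\pi\rangle$ is a character of the centralizer of $\psi$, and the $\phi_\pm$ are orthogonal or symplectic according to the type of $G^\vee$. The sign $\epsilon(\phi_-)$ is the product of $\epsilon(a)$ over the tempered summands $S_a$ of $\phi_-$ with $a$ good.
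\end{theorem}

This is the identity \cite[Theorem 2.2.1]{Art} that defines $\Pi^A_\psi$, written in the basis of standard modules. The stable characters of $\psi_\pm$ are expanded by \eqref{eq:n}, as in \cite[\S2.2]{Art}. Each term is then transferred by the tempered case of the same identity, since transfer commutes with parabolic induction; compare \cite[\S7.4]{Art}.

\begin{corollary}\label{cor:lower}
Each member of $\Pi^A_\psi$ is a constituent of some $I(\phi,\epsilon)$ with $\chi_\phi=\chi_\psi$ and $\lambda(\phi)\geq\lambda(\phi_\psi)$.
\end{corollary}

\begin{proof}
Take $s=s_\psi$ in \eqref{eq:arthur}, so that all signs on the left are $+1$, and use \eqref{eq:n}.
\end{proof}

\begin{lemma}\label{lem:member}
If $J\subseteq\JJ(\lambda)\cap\JJ(\epsilon)$, then $\pi(\lambda,\epsilon)\in\Pi^A_{\psi_J}$.
\end{lemma}

\begin{proof}
We first compute \eqref{eq:n}. The product $\nu^{1/2}\St_c\times\nu^{-1/2}\St_c$ has length two, with subrepresentation $\St_{c+1}\times\St_{c-1}$ and a unitary quotient. Products of irreducible unitary representations are irreducible \cite{Ber}. Hence the constituents of $\sM(\phi_J)$ are the $\sL(\phi_{J'})$ with $J'\subseteq J$, each occurring once.

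Since $\nu^{\pm1/2}\St_c$ commutes with every $\St_a$, the module $\sM(\phi_{J'})$ embeds in $\sM(\phi_J)$. The image is $\theta$-stable, because a submodule of a multiplicity-free module is determined by its constituents. It contains the generic constituent, so $\theta$ acts on it in the normalized way. Therefore $\widetilde{\sM}(\phi_J)=\sum_{J'\subseteq J}\widetilde{\sL}(\phi_{J'})$, and M\"obius inversion gives
\[
\widetilde{\sL}(\phi_J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\widetilde{\sM}(\phi_{J'}).
\]
The same argument applies to every direct summand of $\psi_J$.

For $J_-\subseteq J$, take $\psi_-=\bigoplus_{c\in J_-}S_c\otimes S_2$ in \eqref{eq:arthur}. We find that the span of $\Pi^A_{\psi_J}$ contains
\[
\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\sum_{\eta}\Big(\prod_{c\in J_-\setminus J'}\eta(c+1)\eta(c-1)\Big)I(\phi_{J'},\eta).
\]
Multiply by $(-1)^{|J_-|}$ and sum over $J_-$. A term with $c\in J'$ does not depend on whether $c\in J_-$, so all terms with $J'\neq\emptyset$ cancel. What remains is
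\[
(-2)^{|J|}\sum_{\eta\,:\,J\subseteq\JJ(\eta)}\pi(\lambda,\eta).
\]
Each of these distinct irreducible representations must belong to $\Pi^A_{\psi_J}$.
\end{proof}

\subsection{Weak Arthur packets}

\begin{proposition}\label{prop:param}
Let $\phi$ be an $L$-parameter with $\chi_\phi=\chi_\lambda$, and put $\mu=\lambda(\phi)$. Then $\mu\leq\lambda$. Moreover, $d(\mu)=d(\lambda)$ if and only if $\phi=\phi_J$ for some $J\subseteq\JJ(\lambda)$.
\end{proposition}

\begin{proof}
Regard a summand $\nu^uS_a$ as the segment of $a$ numbers with step $1$ and centre $u$. For $y-x\in\mathbb{Z}_{\geq0}$, let $\rho_\phi(x,y)$ count the segments of $\phi$ that contain both $x$ and $y$. The map $\phi\mapsto\rho_\phi$ is additive, and it is injective on virtual sums of segments by inclusion--exclusion.

The values $\rho_\phi(x,x)$ depend only on $\chi_\phi$, and the segments of $\phi_\lambda$ are centred at $0$. Hence
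\[
\rho_\phi(x,y)\leq\min\{\rho_\phi(x,x),\rho_\phi(y,y)\}=\rho_{\phi_\lambda}(x,y).
\]
So $e=\rho_{\phi_\lambda}-\rho_\phi$ is non-negative. By self-duality, $e(x,y)=e(-y,-x)$. Since $\sum_x\rho_\phi(x,x+k)=N-\Sigma_k(\mu)$, we have
\begin{equation}\label{eq:defect}
\Sigma_k(\mu)-\Sigma_k(\lambda)=\sum_xe(x,x+k)\geq0 .
\end{equation}
This proves $\mu\leq\lambda$. Note also that for
\[
\delta_c=S_{c+1}+S_{c-1}-\nu^{1/2}S_c-\nu^{-1/2}S_c,
\]
the function $\rho_{\delta_c}$ is the indicator of the single pair $(-c/2,c/2)$.

Suppose that $d(\mu)=d(\lambda)$, and put $J=\II(\mu)\setminus\II(\lambda)$. By Lemma \ref{lem:collapse}, the sum in \eqref{eq:defect} equals $\one_J(k)$. When it is $1$, the symmetry of $e$ places its only non-zero term at $x=-k/2$. Therefore
\begin{equation}\label{eq:phiJ}
\phi=\phi_\lambda-\sum_{c\in J}\delta_c .
\end{equation}
Whenever \eqref{eq:phiJ} holds for a set $J$ of bad integers, taking differences in \eqref{eq:defect} gives
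\begin{equation}\label{eq:col}
\lambda^*_{c+1}=\mu^*_{c+1}+\one_J(c)\qquad\text{for bad }c .
\end{equation}
Let $c\in J$. By \eqref{eq:phiJ}, we have $(c+1,c-1)=(a_i,a_{i+1})$ for some $i$. Bad parts come in pairs, so $i\equiv\lambda^*_{c+1}\pmod 2$. As $\mu^*_{c+1}$ is bad, \eqref{eq:col} shows that $i$ is good. Thus $J\subseteq\JJ(\lambda)$ and $\phi=\phi_J$.

Conversely, let $\phi=\phi_J$ with $J\subseteq\JJ(\lambda)$. Then \eqref{eq:phiJ} holds, and the sum in \eqref{eq:defect} is $\one_J(k)$. The bad parts of $\mu$ are those of $\lambda$ together with the elements of $J$, and $\lambda^*_{c+1}$ is good for $c\in J$. So \eqref{eq:col} gives $\II(\mu)=\II(\lambda)\sqcup J$. Lemma \ref{lem:collapse} yields $d(\mu)=d(\lambda)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:B}}

If $\mu\leq\lambda$, then $\dim d(\mu)\geq\dim d(\lambda)$, with equality only when $d(\mu)=d(\lambda)$. By Theorem \ref{thm:cmo} and Proposition \ref{prop:param}, the least Gelfand--Kirillov dimension is therefore $\frac12\dim d(\lambda)$, and the first assertion holds.

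If $\Pi^A_{\psi^t}\subseteq\Pi^w_{1,\Ov}$, then $\Pi_{\phi_\psi}\subseteq(\Pi^w_{1,\Ov})^t$. So $\phi_\psi=\phi_J$ for some $J$, and $\psi=\psi_J$. Conversely, let $\pi\in\Pi^A_{\psi_J}$. Corollaries \ref{cor:lower} and \ref{cor:gk} give
\[
\gkd(\pi^t)\leq\tfrac12\dim d(\lambda(\phi_J))=\tfrac12\dim d(\lambda).
\]
Hence $\pi^t\in\Pi^w_{1,\Ov}$.\qed

\subsection{Weakly spherical $A$-packets}

The next proof uses Lemma \ref{lem:vanish} and Theorem \ref{thm:C}. They are proved in Sections \ref{sec:red} and \ref{sec:exp}, which do not depend on Section \ref{sec:arthur}.

\subsubsection{Proof of Theorem \ref{thm:D}}

Since $\JJ(\epsilon)\subseteq\JJ(\lambda)$, one direction is Lemma \ref{lem:member}. For the other, let $\pi=\pi(\lambda,\epsilon)\in\Pi^A_\psi$.

By Corollary \ref{cor:lower}, $\pi^t$ is a constituent of some $I(\phi,\eta)$ with $\lambda(\phi)\geq\lambda(\phi_{\psi^t})$. Theorem \ref{thm:C} gives $\inv(\pi^t)>0$, so all parts of $\lambda(\phi)$ are at most $2$ by Lemma \ref{lem:vanish}. The same then holds for $\lambda(\phi_{\psi^t})$. In other words, $b\leq2$ for every summand $S_a\otimes S_b$ of $\psi$.

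Fix $c\geq1$. Let $j_c$ be the multiplicity of $S_c\otimes S_2$ in $\psi$, and let $m$ be that of $c+1$ in $\lambda$. On the diagonal $\mathrm{SL}_2$, the representation $S_{c+1}$ arises from
\[
S_c\otimes S_2,\qquad S_{c+1}\otimes S_1,\qquad S_{c+2}\otimes S_2 .
\]
So exactly $m-j_c$ summands of $\psi$ have $a-b=c$. Comparing (T2) with Proposition \ref{prop:A}(3) at $x=c/2$, we get
\[
m-\one_{\JJ(\epsilon)}(c)\leq m-j_c .
\]
Thus $c\mapsto j_c$ is the indicator of a set $J\subseteq\JJ(\epsilon)$. The remaining summands of $\psi$ are determined by $\lambda$, so $\psi=\psi_J$.\qed

\section{Reduction to Jacquet modules}\label{sec:red}

In this section we prove Theorem \ref{thm:E}. Put $\gamma(1)=2$, $\gamma(2)=1$, and $\gamma(l)=0$ for $l\geq3$.

\subsection{Invariant vectors of induced representations}

For $0\leq a\leq l$, let $Q_a$ be the standard parahoric subgroup of $\GL_l(F)$ of type $(a,l-a)$.

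\begin{lemma}\label{lem:mackey}
For representations $\tau$ of $\GL_l(F)$ and $\sigma$ of $G_{n-l}$ of finite length,
\begin{equation}\label{eq:mackey}
\dim(\tau\rtimes\sigma)^{K_i}=\sum_{a+b=i}\dim\tau^{Q_a}\,\dim\sigma^{K_b},
\end{equation}
where $0\leq a\leq l$ and $0\leq b\leq n-l$. Consequently, $\inv(\nu^u\St_l\rtimes\sigma)=\gamma(l)\,\inv(\sigma)$ for real $u$.
\end{lemma}

\begin{proof}
Let $P=MU$ be the parabolic subgroup, and $V=E\oplus V'\oplus E^*$ the decomposition preserved by $M$. The left side of \eqref{eq:mackey} is the dimension of the space of $M$-equivariant maps from $U\backslash\mathcal{L}_i$ to $\delta_P^{1/2}(\tau\otimes\sigma)$.

Call a lattice split if it is the sum of its intersections with $E$, $V'$ and $E^*$. We have $G=\bigcup_wPw\mathcal{I}$, with $w$ running over the finite Weyl group. So every $U$-orbit in $\mathcal{L}_i$ contains a split lattice. The three lattices
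\[
\Gamma=\Lambda\cap E,\qquad\Gamma^+=\Lambda^\sharp\cap E,\qquad\Lambda'=\text{the image of }\Lambda\cap E^\perp\text{ in }V'
\]
are constant on $U$-orbits, and they determine $\Lambda$ when it is split.

It follows that $U\backslash\mathcal{L}_i$ is the set of triples with $\mathfrak{p}\Gamma^+\subseteq\Gamma\subseteq\Gamma^+$, $\dim\Gamma^+/\Gamma=a$ and $\Lambda'\in\mathcal{L}_b(V')$, where $a+b=i$. For each $(a,b)$ these form one $M$-orbit, with stabilizer $Q_a\times K_b$. This proves \eqref{eq:mackey}.

The Steinberg representation has a line of Iwahori-fixed vectors, and no vector fixed by a larger parahoric subgroup. The group $Q_a$ is an Iwahori subgroup only for $(l,a)=(1,0)$, $(1,1)$ and $(2,1)$. The last assertion follows, since $\kappa$ is unramified on $\GL_l(F)$.
\end{proof}

\subsection{Generic constituents of induced representations}

For $j=1,2$, let $g_j(\tau)$ count the generic constituents of $\tau$ with exponents in $\Omega_j$. By the heredity of Whittaker models, $g_j$ is multiplicative for the product $\times$. Hence so is $h=(g_1\otimes g_2)\circ m^*$. By definition $\gen=h\circ r$, so \eqref{eq:tadic} gives
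\begin{equation}\label{eq:gen}
\gen(\tau\rtimes\pi)=h(\tau^\flat)\,\gen(\pi).
\end{equation}

\begin{lemma}\label{lem:gen}
For real $u$, we have $\gen\big((\nu^u\St_l\rtimes\sigma)^t\big)=\gamma(l)\,\gen(\sigma^t)$.
\end{lemma}

\begin{proof}
Write $(\nu^u\St_l)^t=Z[x,y]$. We must evaluate
\[
h(Z[x,y]^\flat)=\sum_{w=x-1}^{y}h(Z[x,w])\,h(Z[-y,-w-1]).
\]
A character of $\GL_k$ is generic only for $k\leq1$. So $h$ vanishes on $Z$'s of length at least $3$, and
\[
h(\nu^w)=\one_{\Omega_1}(w)+\one_{\Omega_2}(w),\qquad h(Z[w,w+1])=\one_{\Omega_1}(w)\,\one_{\Omega_2}(w+1).
\]
The sum is unchanged by $(x,y)\mapsto(-y,-x)$, so we may assume that $x+y\geq0$.

Suppose that $G$ is symplectic and $y\geq1$. Then $-y\notin\Omega_1\cup\Omega_2$, and only the term $w=y$ survives. It equals $h(Z[x,y])=\gamma(l)$.

In all other cases, every exponent involved lies in $\Omega_1\setminus\Omega_2$. The sum then counts the decompositions $l=l'+l''$ with $l',l''\in\{0,1\}$. There are $\gamma(l)$ of them.
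\end{proof}

\subsection{Comparison of the two counts}

Let $f(\sigma)$ denote either $\inv(\sigma)$ or $\gen(\sigma^t)$. In both cases $f$ is additive, it is non-negative on representations, and
\begin{equation}\label{eq:f}
f(\nu^u\St_l\rtimes\sigma)=\gamma(l)f(\sigma).
\end{equation}
A real irreducible $\sigma$ with $f(\sigma)>0$ embeds in some $\nu^{x_1}\times\dots\times\nu^{x_n}\rtimes1$ with real $x_j$. For $\inv$ this holds because $\sigma^{\mathcal{I}}\neq0$. For $\gen$ it holds because Aubert duality preserves cuspidal supports.

\begin{lemma}\label{lem:vanish}
If $\phi$ is real and $\lambda(\phi)$ has a part larger than $2$, then $f(I(\phi,\epsilon))=0$.
\end{lemma}

\begin{proof}
Take a counterexample of least rank. By \eqref{eq:f} it is tempered, say $\pi=\pi(\lambda,\epsilon)$. By (T1) and \eqref{eq:f}, $\lambda$ is multiplicity-free, so $\pi$ is square-integrable.

Since $f(\pi)>0$, some $\Jac_x\pi$ is non-zero, and $x>0$ by Casselman's criterion. By (T2), the part $2x+1$ can be lowered. The result still has $f>0$, so by minimality it has no part larger than $2$. This leaves $\lambda=(3)$, $(4)$ or $(4,2)$.

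For $\lambda=(4,2)$ the two signs agree. By (T3), $\pi$ embeds in $\Delta[\frac32,-\frac12]\rtimes1$, and $\gamma(3)=0$.

For $\lambda=(3)$ or $(4)$, $\pi$ is the Steinberg representation of $\Sp_2(F)$ or $\SO_5(F)$. In these groups each $K_i$ contains a parahoric subgroup larger than $\mathcal{I}$, so $\inv(\pi)=0$. The dual $\pi^t$ is trivial, and $r(\pi^t)$ is the character $\nu^{-1}$ of $\GL_1$ or a character of $\GL_2$, respectively. So $\gen(\pi^t)=0$ as well.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:E}}

It suffices to compare the two functions on standard modules. By \eqref{eq:f} and Lemma \ref{lem:vanish}, we need only consider $\pi(\lambda,\epsilon)$ with all parts at most $2$. By (T1), this representation is fully induced from copies of $\St_1$, copies of $\St_2$, and one of the following three kinds of representation.

\emph{The representation of $G_0$.} Both functions equal $1$.

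\emph{The Steinberg representation $\St$ of $\SO_3(F)$.} The functions agree on $\nu^{1/2}\rtimes1=\St+\mathrm{triv}$, by \eqref{eq:f}. They agree on the trivial representation, since $\inv(\mathrm{triv})=1=\gen(\St)$. So they agree on $\St$.

\emph{A summand of $\St_2\rtimes1=\sigma_+\oplus\sigma_-$ on $\SO_5(F)$,} where the subscript is $\epsilon(2)$. The functions agree on the sum, so it is enough to show that both vanish on $\sigma_-$.

By \eqref{eq:tadic}, $r(\St_2\rtimes1)=2\,\St_2+\nu^{1/2}\times\nu^{1/2}$. Each $r(\sigma_\pm)$ contains $\St_2$ by Frobenius reciprocity, and $\Jac_{1/2}^2\sigma_-=0$ by (T2). Hence $r(\sigma_-)=\St_2$. It follows that $r(\sigma_-^t)$ is a character of $\GL_2$, so $\gen(\sigma_-^t)=0$. It also follows that $\sigma_-^{\mathcal{I}}$ is a line.

The irreducible representation $\nu^{1/2}\times\nu^{1/2}$ occurs once in $r(\nu^{1/2}\times\nu^{1/2}\rtimes1)$. It occurs in both $r(\sigma_+)$ and $r(\nu^{1/2}\rtimes\St)$, so $\sigma_+$ is a constituent of $\nu^{1/2}\rtimes\St$.

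Now apply \eqref{eq:mackey}. On $\SO_3(F)$, the trivial representation accounts for all the $K_0$- and $K_1$-invariants of $\nu^{1/2}\rtimes1$. So $\St$ has none, and therefore $\sigma_+^{K_1}=0$. Next, $\St_2\rtimes1$ and its twist by $\kappa$ have $K_i$-invariants exactly for $i=1$. Thus $K_1$ fixes the line $\sigma_-^{\mathcal{I}}$. As $\kappa$ is trivial on $\mathcal{I}$ but not on $K_1$, we conclude that $\inv(\sigma_-)=0$.\qed

\section{Exponents of tempered representations}\label{sec:exp}

By Theorem \ref{thm:E}, Theorem \ref{thm:C} is the conjunction of the two propositions below. We keep the notation $a_i=2x_i+1$. Both proofs use the following consequence of \eqref{eq:gen}:
\begin{equation}\label{eq:hered}
\pi\hookrightarrow\tau\rtimes\pi'\ \text{ and }\ \gen(\pi)>0\quad\Longrightarrow\quad\gen(\pi')>0 .
\end{equation}
In particular, positivity of $\gen$ survives the removal of two equal parts and the lowering of a part.

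\subsection{Canonical labels}

\begin{proposition}
If $\epsilon$ is canonical, then $\pi=\pi(\lambda,\epsilon)$ has $\gen(\pi)>0$.
\end{proposition}

\begin{proof}
The sum $\Delta[x,-x]^\flat$ contains the generic term $\Delta[x,u]\times\Delta[x,1-u]$ with $u\in\{0,\frac12\}$, whose exponents are non-negative. Hence $h(\St_a^\flat)>0$ for all $a$. The induced representation in (T1) is irreducible for bad $a$. By \eqref{eq:gen}, we may therefore assume that all parts of $\lambda$ are good.

Consider the distinct parts $a_i+2(\ell-i)$ with signs $\epsilon(a_i)$. This label is canonical, and we recover $(\lambda,\epsilon)$ by lowering the parts in turn, starting from the smallest. By \eqref{eq:hered}, we may also assume that $\lambda$ is multiplicity-free.

Let $G$ be orthogonal. Repeated use of (T3) gives
\[
\pi\hookrightarrow\Delta[x_1,-x_2]\times\Delta[x_3,-x_4]\times\dots\rtimes1 .
\]
The segments are nested, so their product is irreducible and generic. It occurs in $r(\pi)$ by Frobenius reciprocity.

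Let $G$ be symplectic, and put
\[
\tau_1=\prod_{i\text{ even}}\Delta[x_i,0],\qquad\tau_2=\prod_{i\text{ odd}}\Delta[x_i,1].
\]
Each $\tau_j$ is irreducible and generic, with exponents in $\Omega_j$. By Frobenius reciprocity, it is enough to embed $\pi$ in $\tau_1\times\tau_2\rtimes1$. For $\ell=1$ this is (T3). For $\ell\geq3$ we have $\epsilon(a_{\ell-1})=\epsilon(a_\ell)$, and the two embeddings of (T3) give
\[
\pi\hookrightarrow\Delta[x_\ell,1]\times\Delta[x_{\ell-1},0]\rtimes\pi',
\]
where $\pi'$ is obtained by deleting the last two parts. Apply induction to $\pi'$. The segment of $\Delta[x_\ell,1]$ lies inside each segment of $\tau_1$, so this factor can be moved past all of them.
\end{proof}

\subsection{Non-canonical labels}

\begin{proposition}
If $\epsilon$ is not canonical, then $\pi=\pi(\lambda,\epsilon)$ has $\gen(\pi)=0$.
\end{proposition}

\begin{proof}
Take a counterexample of least rank. Removing two equal bad parts, or lowering a part, does not change the sequence $(\epsilon(a_i))_i$. By \eqref{eq:hered} and minimality, $\lambda$ has no bad parts, and
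\begin{equation}\label{eq:min1}
a-1\in\JJ(\epsilon)\qquad\text{for every part }a\geq2 .
\end{equation}
In particular, consecutive distinct parts differ by $2$ and have opposite signs. Removing equal parts $a_i=a_{i+1}$ with $i$ bad leaves the label non-canonical. Hence also
\begin{equation}\label{eq:min2}
a_i>a_{i+1}\qquad\text{for every bad }i\leq\ell .
\end{equation}
The infinitesimal character determines the absolute values of the exponents of any constituent of $r(\pi)$. The largest is $x_1$, and it occurs only once if $a_1>a_2$. There are three cases.

\emph{$G$ is orthogonal.} The index $1$ is bad, so $a_1>a_2$. By \eqref{eq:min1} and (T2), $\Jac_{x_1}\pi=0$. Write a generic constituent of $r(\pi)$ as a product of $\Delta$'s, with the segment that contains $\pm x_1$ in the first place. If that factor is $\Delta[x_1,y]$, then $\Jac_{x_1}\pi\neq0$, a contradiction. Otherwise it is $\Delta[y,-x_1]$ with $y<x_1$. Its exponents then have negative sum, which contradicts Casselman's criterion.

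\emph{$G$ is symplectic and $a_1>a_2$.} Here $\ell\geq3$, since $\epsilon$ is not canonical, and $a_2>a_3$ by \eqref{eq:min2}. So \eqref{eq:min1} and (T2) give
\[
\Jac_{x_1}\pi=\Jac_{x_1-1}\pi=0 .
\]
Let $\tau_1\otimes\tau_2$ be a constituent counted by $\gen(\pi)$. Its exponents are non-negative integers, the largest being $x_1$. The minimal Jacquet module of a product of $\Delta$'s contains the character that lists the exponents in weakly decreasing order. So the minimal Jacquet module of $\pi$ contains the decreasing list for $\tau_1$, followed by that for $\tau_2$.

The first list cannot begin with $x_1$ or $x_1-1$. Its entries are thus at most $x_1-2$, and the second list begins with $x_1$. Commuting $\Jac_{x_1}$ past the first list gives $\Jac_{x_1}\pi\neq0$, a contradiction.

\emph{$G$ is symplectic and $a_1=a_2$.} By minimality, removing these two parts leaves a canonical label. If $\ell\geq5$, this gives $\epsilon(a_4)=\epsilon(a_5)$, contrary to \eqref{eq:min1} and \eqref{eq:min2}. So $\ell=3$, and the same two conditions force $\lambda=(3,3,1)$ and $2\in\JJ(\epsilon)$.

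By (T2), $\Jac_1^2\pi=0$. On the other hand, $\pi\subseteq\St_3\rtimes1$, and
\[
r(\St_3\rtimes1)=2\,\Delta[1,-1]+2\,(\nu\times\Delta[1,0]).
\]
Since $\gen(\pi)>0$ and $-1\notin\Omega_1\cup\Omega_2$, the irreducible representation $\nu\times\Delta[1,0]$ occurs in $r(\pi)$. Hence $\Jac_1^2\pi\neq0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:C}, and with it the proofs of Theorems \ref{thm:D} and \ref{thm:A}.

\end{document}
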